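\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
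\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\half}{\tfrac12}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Quantum variance via Poisson summation]
{Quantum variance on quaternion algebras via Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F72, 58J51}

\begin{document}

\begin{abstract}
A short proof is given of Nelson's asymptotic formula for the quantum
variance of non-archimedean microlocal lifts on compact quaternionic
quotients. The error term is improved from $O(Nq^{-N})$ to $O(q^{-N})$,
and to $O(q^{-AN})$ for every $A$ when the narrow class number is odd.

The variance is written as the residue of a Dirichlet series that counts
pairs of orthogonal quaternions, and the residue is evaluated by Poisson
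summation. Theta lifts, the metaplectic group and the Rallis inner product
formula are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
For a unit eigenfunction $\varphi$ and an observable $\Psi$, write
$\mu_\varphi(\Psi):=\int\Psi|\varphi|^2$. The quantum variance of a growing
family $\cF$ of eigenfunctions is the asymptotic behavior of
\[
\sum_{\varphi\in\cF}\mu_\varphi(\Psi_1)\overline{\mu_\varphi(\Psi_2)}
\]
for fixed $\Psi_1,\Psi_2$ of mean zero. On the modular surface it was
determined by Luo--Sarnak \cite{LS}, Zhao \cite{Zhao} and Sarnak--Zhao
\cite{SZ}, using Fourier expansions at the cusp. Nelson \cite{N1,N2,N3}
treated compact quotients by means of the theta correspondence. Here we
prove the main theorem of \cite{N2}, with a better error term, by a more
elementary method.

\subsection{Microlocal lifts}
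The setting is that of \cite[\S9]{N2}. Let $F$ be a totally real field with
adele ring $\A$, let $B$ be a totally definite quaternion algebra over $F$,
and let $R\subset B$ be a maximal order. Fix a finite place $\fq$ at which
$B$ splits, set $k:=F_\fq$, and identify $B_\fq=M_2(k)$. We write
$\fo,\fq,\varpi,q$ for the ring of integers, the maximal ideal, a
uniformizer and the size of the residue field of $k$, and put
$e:=\ord_k(2)$. Let $S$ consist of $\fq$, the infinite places, and the
$n_B$ finite places at which $B$ ramifies.

Let $G$ be the $F$-group $B^\times/F^\times$, and $[G]:=G_F\backslash G_\A$.
Let $J_\fp\leq G_\fp$ be the image of $R_\fp^\times$ if $\fp$ is finite, and
$G_\fp$ itself if $\fp$ is infinite. Put
\[
J:=\prod_{\fp\neq\fq}J_\fp,\qquad \X:=[G]/J .
\]
The group $G_\fq=\PGL_2(k)$ acts on $\X$ on the right. We define
$\langle\,,\rangle$ and $\mu_\varphi$ using the invariant probability
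measure. If $F$ has odd narrow class number, then strong approximation
identifies $\X$ with $\Gamma\backslash\PGL_2(k)$ for the lattice $\Gamma$
attached to $R$.

The letter $\pi$ denotes the smooth vectors in an irreducible
subrepresentation of $L^2([G])$ with $\pi^J\neq0$. An \emph{eigenfunction}
is a nonzero element of some $\pi^J$. It is \emph{even} if it is invariant
under $G_\fp$ for each $\fp\in S-\{\fq\}$, and \emph{strongly of mean zero}
if $\dim\pi>1$.

For a large integer $N$, let $\fJ\leq G_\fq$ be the image of the group of
all
\begin{equation}\label{eq:J}
g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\GL_2(\fo)
\quad\text{with}\quad
b\in\fq^{\lfloor N/2\rfloor-e},\ c\in\fq^{\lceil N/2\rceil},
\end{equation}
and put $\kappa(g):=a^2/\det g$. Let $\omega$ be a character of $\fo^\times$
of conductor $N$. An eigenfunction $\varphi$ is a \emph{microlocal lift of
orientation $\omega$} if $g\varphi=\omega(\kappa(g))\varphi$ for all
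$g\in\fJ$. Let $\cF_N$ contain one unit vector from each line of microlocal
lifts whose orientation has conductor $N$. The variance sums are
\[
V_N(\Psi_1,\Psi_2):=\sum_{\varphi\in\cF_N}L^{(S)}(\ad\varphi,1)\,
\mu_\varphi(\Psi_1)\overline{\mu_\varphi(\Psi_2)},
\]
where the superscript $(S)$ means that the Euler factors in $S$ are omitted.

\subsection{Statement of main result}
Give the diagonal torus $H=\{\diag(y,1)\}\leq G_\fq$ the measure $dy/|y|$,
where $\vol(\fo)=1$. Transport this measure to both cosets in the normalizer
$N(H)=H\sqcup wH$, where $w:=\sm0110$. Set
\[
c_0:=2^{n_B-1}(1-q^{-1})\,\zeta_F^{(S)}(2).
\]

\begin{theorem}\label{thm:main}
Let $\Psi_1\in\pi_1$ and $\Psi_2\in\pi_2$ be fixed even eigenfunctions,
strongly of mean zero. As $N\to\infty$,
\[
q^{-N}V_N(\Psi_1,\Psi_2)
=c_0\,L^{(S)}(\pi_2,\half)\int_{N(H)}\langle h\Psi_1,\Psi_2\rangle\,dh
+O(q^{-N}).
\]
In particular, the main term vanishes unless $\pi_1=\pi_2$. If $F$ has odd
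narrow class number, then the error is $O_A(q^{-AN})$ for every $A$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{N2}, which assumes odd narrow class number,
and its general form \cite[Theorem 3]{N2}, whose error term is $O(Nq^{-N})$.
The constant $c_0$ is the one found there, with $\vol(\X)=1$.
\end{remark}

\begin{remark}
The third remark after \cite[Theorem 1]{N2} anticipates the bound
$O(q^{-N})$ and suggests that it is essentially sharp. Theorem
\ref{thm:main} confirms the bound, and shows that it is not sharp when the
narrow class number is odd.
\end{remark}

\subsection{Discussion of method}
Take $F=\mathbb{Q}$ for illustration. Let $P$ be the projector onto the span
of $\cF_N$, and regard the observables as multiplication operators. By
Rankin--Selberg theory, $V_N$ is proportional to the residue at $s=2$ of
\[
\sum_n n^{-s}\trace(\Psi_1T_n\overline{\Psi}_2T_nP).
\]
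The trace is a sum over pairs of quaternions $\gamma_1,\gamma_2$ of norm
$n$. Equality of the norms means that $u=\gamma_2-\gamma_1$ is orthogonal to
$v=(\gamma_1+\gamma_2)/2$. Since the observables are fixed, $P$ essentially
imposes that $q^N$ divide $u$. For given $u$, the vector $v$ then runs over a
lattice in $u^\perp$ that is very fine compared with the range of $v$, and
Poisson summation replaces the sum over $v$ by an integral. The remaining
sum over $u$ unfolds to the Euler product
\[
\zeta(2s-3)\,L(\pi_2,s-\tfrac32)/\zeta(2s-2),
\]
whose residue at $s=2$ supplies the central value.

\subsection{Comparison with earlier work}
In \cite{N2}, each observable is integrated against a theta kernel on the
diagonal, which produces products of forms of weights $1/2$ and $3/2$. The
main term comes from the Rallis inner product formula and a Weyl integration
argument. The error term comes from the spectral decomposition of
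$|\theta|^2$ in \cite{Ntheta}. Placing the Hecke operators \emph{between}
the observables makes all of this unnecessary. The results we quote are
those of \S\ref{sec:measures} and Lemma \ref{lem:standard}, and \cite{N2}
relies on the same background. We neither use nor reprove
\cite[Theorem 2]{N2}, which concerns general families.

We take two ideas from \cite{N2}: isolating $\cF_N$ by a sum of characters
of $\fJ$, and averaging that sum under conjugation by a fixed open subgroup.
Fourth moments of eigenfunctions were related to pairs of quaternions of
equal norm, through theta kernels, in \cite{St,KS,KNS}.
Blomer--Harcos--Maga--Mili\'cevi\'c \cite{BHMM} showed that Rankin--Selberg
convolutions can replace theta kernels for that purpose. Those papers prove
upper bounds. Our trace is also close in spirit to the heuristics of
\cite{N3}, which compare the variance with an average over pairs of forms
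having nearby Hecke eigenvalues.

Counting zeros of a bilinear form one hyperplane at a time is a standard
device; see for instance \cite{BD}. The partial Fourier transform in Lemma
\ref{lem:poisson} is the usual one for a split quadratic space, and Getz
\cite{G1,G2} has much finer results on sums over quadrics. The unfolding in
\S\ref{sec:main} is that of Godement--Jacquet \cite{GoJ}.

\subsection{Organization of this paper}
After the preliminaries of \S\ref{sec:prelim} and \S\ref{sec:kernel}, we
express $V_N$ as a residue in \S\ref{sec:residue}. The main term is computed
in \S\ref{sec:main}, the errors are bounded in \S\ref{sec:error}, and
Theorem \ref{thm:main} is deduced in \S\ref{sec:deduction}.

\subsection{General notation}
We write $\nr$, $\tr$ and $b\mapsto\bar b$ for the reduced norm, the reduced
trace and the main involution, and $B^0$ for the kernel of $\tr$. The norm
$\|X\|$ of a matrix is the largest absolute value of an entry. Let
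$K[j]\leq G_\fq$ be the image of $1+\fq^jM_2(\fo)$. We regard $\varpi$ as an
idele at $\fq$, and a real number $t>0$ as an idele placed diagonally at
infinity, so that $|t|=t^{[F:\mathbb{Q}]}$.

Fix $m>e$ so that $U:=K[m]$ fixes $\Psi_1$ and $\Psi_2$, and put
\[
M:=m+e,\qquad \Lambda(g):=\langle\Psi_1,g\Psi_2\rangle\quad(g\in G_\A).
\]
The function $\Lambda$ is bi-invariant under $U$. We always take $N$ large
in terms of $m$. Implied constants are independent of $N$ unless indicated.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and reduction theory}\label{sec:measures}
Choose additive Haar measures on $F_\fp$ and $B_\fp$ so that maximal orders
have volume one at the finite places, and so that $\A/F$ and $B_\A/B$ have
volume one. The sequence $0\to B^0\to B\xrightarrow{\tr}F\to0$ gives
measures on the $B^0_\fp$ with $\vol(B^0_\A/B^0)=1$. The measure on $B_\fq^0$
is $d\alpha\,db\,dc$ in the coordinates $\sm{\alpha}{b}{c}{-\alpha}$.

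Give $G_\fp$ the quotient of $db/|\nr b|^2$ by $dt/|t|$. The product of these
measures is Tamagawa measure, so $\vol([G])=2$ \cite[Ch.~III]{Vig}. Integrals
over $[G]$ refer to this measure. Since $\PGL_2$ of the local integers has
volume $1-\Nm\fp^{-2}$, and $[G_\fp:J_\fp]=2$ at the finite ramified places,
\begin{equation}\label{eq:volJ}
\vol(J)^{-1}\prod_{\fp\in S-\{\fq\}}\vol(G_\fp)=2^{n_B}\zeta_F^{(S)}(2).
\end{equation}
Writing $b=t(\beta-\half)$ with $\beta\in B^0_\fp$, so that
$db=|t|^3\,dt\,d\beta$, we get
\begin{equation}\label{eq:volG}
\vol(G_\fp)=\int_{B^0_\fp}|\nr(\beta-\half)|^{-2}\,d\beta
\qquad(\fp\in S-\{\fq\}).
\end{equation}
On $B_\A^\times$ we use the product measure $d^\times g$ that is
$dg/|\nr g|^2$ for $\fp\in S$ and gives $R_\fp^\times$ volume one for
$\fp\notin S$.

We need two facts from reduction theory \cite{God}. In a number field or
division algebra, the ideles of norm one are compact modulo the principal
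ideles. Also, there is a compact set
$\mathcal{C}\subset\{g\in\GL_2(\A):|\det g|=1\}$ with
\begin{equation}\label{eq:siegel}
\GL_2(\A)=\GL_2(F)\,\{\diag(y_1,y_2):y_1\geq y_2>0\}\,\mathcal{C}.
\end{equation}

\subsection{Automorphic forms}
For an integral ideal $\fn$ prime to $S$, let $J_\fn$ be the image in
$\prod_{\fp\neq\fq}G_\fp$ of the set of $g$ such that, at each finite
$\fp\neq\fq$, one has $g_\fp\in R_\fp$ and $\nr(g_\fp)$ generates $\fn_\fp$.
This set is stable under inversion. The Hecke operator
$T_\fn\varphi(x):=\sum_{g\in J_\fn/J}\varphi(xg)$ acts on $\pi^J$ by a real
scalar $\Nm\fn^{1/2}\lambda_\pi(\fn)$. Put
\[
c_1:=\zeta_F^{(S)}(2)^{-1}\operatorname*{res}_{s=1}\zeta_F^{(S)}(s).
\]

\begin{lemma}\label{lem:standard}
Suppose that $\dim\pi>1$ and $\dim\pi'>1$.
\begin{enumerate}
\item[(a)] $\pi$ occurs once in $L^2([G])$ and equals its complex conjugate.
The representation $\pi^J\cong\pi_\fq$ of $G_\fq$ is irreducible and
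infinite-dimensional. The Euler product
$L^{(S)}(\pi,s)=\sum_\fn\lambda_\pi(\fn)\Nm\fn^{-s}$ extends to an entire
function.
\item[(b)] The series $\sum_\fn\lambda_\pi(\fn)\lambda_{\pi'}(\fn)\Nm\fn^{-s}$
converges absolutely for $\Re s>1$. It has at most a simple pole at $s=1$,
with residue $c_1L^{(S)}(\ad\pi,1)$ if $\pi=\pi'$ and $0$ otherwise.
\item[(c)] $\pi\cap\cF_N$ is empty or consists of two vectors, with mutually
inverse orientations.
\item[(d)] There is $\epsilon>0$ such that each smooth matrix coefficient of
$\pi_\fq$ is $O\big((|\det g|/\|g\|^2)^\epsilon\big)$.
\end{enumerate}
\end{lemma}

Part (a) is the theory of Jacquet--Langlands \cite{JL}, and (b) is
Rankin--Selberg theory \cite{Jac,GJ} for the transfers to $\GL_2$. Part (c)
is a consequence of newvector theory \cite[Lemma 22]{Nque}. For (d), see
\cite[\S2.5.1]{MV}; it implies that the integral in Theorem \ref{thm:main}
converges absolutely. One-dimensional $\pi$ do not meet $\cF_N$, because
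$\omega^2\neq1$.

\subsection{Sums over orthogonal pairs}
Equip $B^2$ with the quadratic form $Q(u,v):=\tr(u\bar v)$. For $u\in
B^\times$ let $u^\perp:=\{v\in B:Q(u,v)=0\}=B^0u$, and give $u^\perp_\A$ the
measure for which $u^\perp$ has covolume one. Call a set of Schwartz--Bruhat
functions on $B_\A^2$ \emph{bounded} if its members have a common compact
support and a common open group of periods in the finite variables, and
uniformly bounded Schwartz seminorms in the infinite variables. This
property is preserved by partial Fourier transforms and by linear changes of
variables drawn from a compact set.

\begin{lemma}\label{lem:poisson}
Let $W$ range over a bounded set, and let $t,t'\in\A^\times$ satisfy
$|t'|\geq|t|$.
\begin{enumerate}
\item[(i)] For every $A\geq0$,
\[
\sum_{u\in B^\times}\Big|\sum_{v\in u^\perp}W(t'u,tv)
-\int_{u^\perp_\A}W(t'u,tv)\,dv\Big|\ll_A|t|^{-4}\,|t/t'|^{A}.
\]
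\item[(ii)] If $h$ ranges over a compact set of isometries of
$(B_\fq^2,Q)$, then
\[
\sum_{z\in B^2:\,Q(z)=0}\big(W(thz)-W(tz)\big)\ll|t|^{-4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nontrivial character $\psi$ of $\A/F$ and set
$\widehat W(u,\xi):=\int_{B_\A}W(u,v)\psi(Q(\xi,v))\,dv$. Detect the
condition $Q(u,v)=0$ by integrating $\psi(aQ(u,v))$ over $a\in\A/F$, and
apply Poisson summation in $v$. For each $u\in B$ this gives
\begin{equation}\label{eq:poisson}
\sum_{v:\,Q(u,v)=0}W(t'u,tv)
=|t|^{-4}\int_{\A/F}\sum_{\xi\in B}\widehat W\big((u,\xi)g_a\big)\,da,
\qquad g_a:=\begin{pmatrix}t'&a/t\\0&1/t\end{pmatrix}.
\end{equation}
Write $g_a=\gamma\diag(y_1,y_2)g_0$ as in \eqref{eq:siegel}. Then
$|y_1y_2|=|t'/t|\geq1$, so $|y_1|\geq|t'/t|^{1/2}$ and $|y_2|^{-1}\leq|y_1|$.
The functions $z\mapsto\widehat W(zg_0)$ form a bounded set. By their rapid
decay,
\begin{equation}\label{eq:decay}
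\sum_{u\neq0}\sum_{\xi}\big|\widehat W\big((y_1u,y_2\xi)g_0\big)\big|
\ll_A|y_1|^{-2A-4}(1+|y_2|^{-4})\ll|t/t'|^A .
\end{equation}

(i) For $u\neq0$, the terms $\xi\in Fu$ of \eqref{eq:poisson} unfold to
\[
\int_\A\int_{B_\A}W(t'u,tv)\psi(aQ(u,v))\,dv\,da,
\]
which equals $\int_{u_\A^\perp}W(t'u,tv)\,dv$ by Fourier inversion on $\A$.
In the other terms, $u$ and $\xi$ are linearly independent over $F$, so the
first entry of $(u,\xi)\gamma$ is nonzero. Their total is thus bounded by
$|t|^{-4}$ times \eqref{eq:decay}.

(ii) Take $t'=t$, replace $W$ by $W':=W\circ h-W$, and sum
\eqref{eq:poisson} over all $u$. After a change of variables by $\gamma$ and
an appeal to \eqref{eq:decay}, it remains to show that
$\sum_\xi\widehat{W'}((0,y_2\xi)g_0)\ll1$. Since $y_2\leq1$, this follows from
Poisson summation in $\xi$ if $\int\widehat{W'}((0,\xi)g_0)\,d\xi=0$. Let
$(c,d)\in k^2$ be the bottom row of $g_0$ at $\fq$. The local functional
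$W\mapsto\int_{B_\fq}\widehat W(c\xi,d\xi)\,d\xi$ is a multiple of $W(0,0)$ if
$c=0$, and equals $|c|^{-4}\int_{B_\fq^2}W(z)\psi(c^{-1}d\,Q(z))\,dz$
otherwise. In both cases it is invariant under $h$, so the integral
vanishes.
\end{proof}

\section{The convolution kernel}\label{sec:kernel}

\subsection{Definition}
The map $\kappa$ induces a surjective homomorphism
$\fJ\to(\fo/\fq^N)^\times$. Define $f\in C_c^\infty(G_\fq)$ by
\[
f(g):=\vol(\fJ)^{-1}1_\fJ(g)\sum_{\omega\text{ of conductor }N}\omega(\kappa(g)).
\]
Then $f(g^{-1})=f(g)$, and $\rho(f):\varphi\mapsto\int f(g)\,g\varphi\,dg$ is
the orthogonal projector of $L^2(\X)$ onto the span of the finite
orthonormal set $\cF_N$. The group $\fJ$ has index $q^{N-e}(1+q^{-1})$ in
$\PGL_2(\fo)$, hence volume $(1-q^{-1})q^{e-N}$. By orthogonality of
characters,
\begin{equation}\label{eq:f}
f(g)=q^{2N-e}\,1_\fJ(g)\,\nu\big(\varpi^{-N}(\kappa(g)-1)\big),
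\qquad \nu:=1_\fo-q^{-1}1_{\fq^{-1}} .
\end{equation}
Note that $\int_k\nu=0$. In the coordinates \eqref{eq:J} we have
$d/a=\kappa(g)^{-1}+bc/a^2$, so
\begin{equation}\label{eq:d-a}
d-a\in\fq^{N-1-e}\quad\text{on }\supp f .
\end{equation}
In particular $\supp f\subset U$, so $\rho(f)$ commutes with multiplication
by any $U$-invariant function.

\subsection{Truncation}
Let $f_0:=f\cdot1_{K[N-M]}$, and define a function $\sigma$ on $M_2(k)$,
independent of $N$, by
\[
\sigma(X):=\nu(X_{11}-X_{22})\,1_{\|X\|\leq q^M}.
\]
Since $\sigma$ is invariant under translation by $M_2(\fo)$,
\begin{equation}\label{eq:sigma-inv}
\sigma(Xg)=\sigma(X)\qquad\text{for }g\in1+\fq^MM_2(\fo).
\end{equation}
If $\|X\|\leq q^M$, then
$\kappa(1+\varpi^NX)\equiv1+\varpi^N(X_{11}-X_{22})\pmod{\fq^N}$, so
\begin{equation}\label{eq:f0}
f_0(1+\varpi^NX)=q^{2N-e}\sigma(X).
\end{equation}
If $z\in\SL_2(k)$ and $f_0(z)\neq0$, then
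$z_{11}^2=\kappa(z)\in1+\fq^{N-1}$. Hence $z_{11}\in\pm1+\fq^{N-1-e}$, and so
$\pm z\in1+\fq^{N-M}M_2(\fo)$ for exactly one sign. Therefore
\begin{equation}\label{eq:f0-SL2}
f_0(z)=q^{2N-e}\sum_\pm\sigma\big(\varpi^{-N}(\pm z-1)\big)
\qquad\text{for all }z\in\SL_2(k).
\end{equation}

\begin{lemma}\label{lem:truncate}
If a bounded operator $T$ on $L^2(\X)$ commutes with $U$, then
$\trace(T\rho(f))=\trace(T\rho(f_0))$.
\end{lemma}

\begin{proof}
The functional $f'\mapsto\trace(T\rho(f'))$ is invariant under conjugation
by $U$. It therefore suffices to cut $f-f_0$ into pieces, each of which
averages to zero under conjugation by some subgroup of $U$. By
\eqref{eq:d-a}, the set $\supp f-K[N-M]$ is the disjoint union over $j<N-M$
of its subsets
\[
C_j:=\{\ord c=j\leq\ord b\},\qquad C_j':=\{\ord b=j<\ord c\}.
\]
Let $x$ range over $\fq^{N-1-e-j}\subseteq\fq^m$. Conjugation by $\sm1x01$
fixes $c$, adds $xc$ to $a$, and adds $x(d-a)-x^2c$ to $b$. On $C_j$ the last
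quantity lies in $\fq^{j+1}\cap\fq^{\lceil N/2\rceil}$, by \eqref{eq:d-a} and
$m>e$. Moreover, $\kappa$ is multiplied by
$(1+xc/a)^2\equiv1+2xc/a\pmod{\fq^N}$, and $2xc/a$ is uniformly distributed
in $\fq^{N-1}$. Thus $C_j$ is preserved, and $f\cdot1_{C_j}$ averages to zero
because $\int\nu=0$. For $C_j'$ argue in the same way with $\sm10x1$, which
fixes $b$, adds $-xb$ to $a$, and adds
$x(a-d)-x^2b\in\fq^{j+1}\cap\fq^{\lceil N/2\rceil}$ to $c$.
\end{proof}

\subsection{Symmetry}
\begin{lemma}\label{lem:symmetry}
Let $\Psi$ be a $U$-invariant function on $\X$, and let $\varphi\neq\varphi'$
be elements of $\cF_N$ lying in the same $\pi$. Then
$\langle\Psi\varphi,\varphi'\rangle=0$ and
$\mu_\varphi(w\Psi)=\mu_\varphi(\Psi)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:standard}(a,c), $\varphi'$ is a multiple of
$\overline\varphi$. For $y\in1+\fq^m$, the element $\diag(y,1)$ fixes $\Psi$
and multiplies $\varphi^2$ by $\omega(y)^2$, which is not identically $1$.
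Hence $\int\Psi\varphi^2=0$, which is the first claim. Next, let $P_\pi$ be
the projector onto the closure of $\pi^J$. Since $|\varphi'|=|\varphi|$,
Lemma \ref{lem:truncate} gives
\[
2\mu_\varphi(\Psi)=\trace(P_\pi\Psi\rho(f))=\trace(P_\pi\Psi\rho(f_0)).
\]
The element $w$ normalizes $U$ and commutes with $P_\pi$, and by
\eqref{eq:f0} it commutes with $\rho(f_0)$. The second claim follows.
\end{proof}

\section{The variance as a residue}\label{sec:residue}

\subsection{Key definitions}
For $\fp\notin S$ let $\phi_\fp:=1_{R_\fp}$. For $\fp\in S$ fix a nonnegative
$\phi_\fp\in C_c^\infty(B_\fp^\times)$ with $\int_{B_\fp}\phi_\fp=1$. At the
finite ramified places we take a multiple of $1_{R_\fp^\times}$, and at $\fq$
a multiple of $1_{1+\fq^MM_2(\fo)}$. Put $\phi:=\prod\phi_\fp$. The functions
\[
\eta_\fp(s):=\int\phi_\fp(g)|\nr g|^s\,d^\times g\quad(\fp\in S),
\qquad \eta:=\prod_{\fp\in S}\eta_\fp
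\]
are entire and equal to $1$ at $s=2$. For finite $\fp\neq\fq$ let
$\phi'_\fp:=1_{R_\fp}$. For infinite $\fp$ fix
$\phi'_\fp\in C_c^\infty(B_\fp)$ equal to $1$ at each element whose norm lies
in $\nr(\supp\phi_\fp)$. Define $\Phi\in C_c^\infty(B_\A^2)$ by
\[
\Phi(g_1,g_2):=\phi(g_1)\,\sigma\big(\varpi^{-N}(g_2-g_1)_\fq\big)
\prod_{\fp\neq\fq}\phi'_\fp(g_{2,\fp}).
\]
Since $\phi_\fq$ is invariant under translation by $\half\fq^{N-M}M_2(\fo)$,
\begin{equation}\label{eq:W}
\Phi(v-\tfrac u2,v+\tfrac u2)=W(\varpi^{-N}u,v),
\end{equation}
where $W=\prod W_\fp$ is \emph{independent of $N$}:
\[
W_\fq(u,v)=\sigma(u)\phi_\fq(v),\qquad
W_\fp(u,v)=\phi_\fp(v-\tfrac u2)\,\phi'_\fp(v+\tfrac u2)\quad(\fp\neq\fq).
\]

Let $\cT\ni1$ be a set of representatives for those classes in
$F^\times/F^{\times2}$ that are totally positive, are squares in $k$, and
have even valuation at every finite place. This set is finite. If the narrow
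class number is odd, then $\cT=\{1\}$: such a class is then represented by a
totally positive unit, and every such unit is a square. For $\tau\in\cT$ fix
an idele $r_\tau$ such that $\tau/r_\tau^2$ is $1$ at $\fq$ and at infinity,
and is a unit elsewhere. Take $r_1=1$. For $x,y\in B_\A^\times$ set
\[
\cK_\tau(x,y):=\sum_{\substack{\gamma_1,\gamma_2\in B\\ \nr\gamma_2=\tau\nr\gamma_1}}
\Phi(x^{-1}\gamma_1y,\;r_\tau^{-1}x^{-1}\gamma_2y).
\]
Only $\gamma_1,\gamma_2\in B^\times$ contribute, since $\phi(0)=0$.

Let $\cK(x,y)$ be any kernel that is left $B^\times$-invariant in each
variable and invariant under simultaneous scaling by $\A^\times$. Put
\[
Z(\cK,s):=\int_{[G]}\int_{B^\times\backslash B_\A^\times}
\Psi_1(x)\overline{\Psi_2(y)}\,\cK(x,y)\,|\nr(x^{-1}y)|^s\,d^\times y\,dx .
\]
Fix a compact set $\Omega$ of norm one ideles of $B$ that meets every
$B^\times$-coset of norm one ideles. In this integral we may take
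\begin{equation}\label{eq:coords}
x\in\Omega,\quad y=ty_0\quad(y_0\in\Omega,\ t>0),
\qquad\text{so that}\quad|\nr(x^{-1}y)|=|t|^2 .
\end{equation}
As $\Phi$ has compact support, $\cK_\tau$ vanishes for large $t$ and is
$O_N(|t|^{-8})$. Hence $Z(\cK_\tau,s)$ converges absolutely for $\Re s>4$.

\subsection{Statement of result}
\begin{proposition}\label{prop:residue}
The function $\sum_{\tau\in\cT}Z(\cK_\tau,s)$ continues holomorphically to
$\Re s>2$, and
\[
c_1V_N(\Psi_1,\Psi_2)=\frac{q^{2N-e}}{\vol(J)}\,
\lim_{s\to2^+}(s-2)\sum_{\tau\in\cT}Z(\cK_\tau,s).
\]
\end{proposition}

The proof consists of evaluating in two ways the series
\[
D(s):=\sum_\fn\Nm\fn^{-s}\trace\big(\Psi_1T_\fn\overline{\Psi}_2T_\fn\rho(f)\big).
\]

\subsection{The spectral side}
Each factor in the trace commutes with $\rho(f)$, and so preserves the span
of $\cF_N$. Writing $\lambda_\varphi:=\lambda_\pi$ for $\varphi\in\pi$, we get
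\[
D(s)=\sum_{\varphi,\varphi'\in\cF_N}
\langle\overline{\Psi}_2\varphi,\varphi'\rangle
\langle\Psi_1\varphi',\varphi\rangle
\sum_\fn\lambda_\varphi(\fn)\lambda_{\varphi'}(\fn)\Nm\fn^{1-s}.
\]
By Lemma \ref{lem:standard}(b), this is holomorphic for $\Re s>2$, and only
pairs lying in the same $\pi$ contribute to the residue at $s=2$. By Lemma
\ref{lem:symmetry}, only those with $\varphi=\varphi'$ do. The residue is
therefore $c_1V_N(\Psi_1,\Psi_2)$.

\subsection{The geometric side}
By Lemma \ref{lem:truncate} we may replace $f$ by $f_0$. The operator
$T_\fn\rho(f_0)$ is convolution on $[G]$ by
$\vol(J)^{-1}f_0\otimes1_{J_\fn}$, a function invariant under inversion.
Integrating the kernel of $\Psi_1T_\fn\overline{\Psi}_2T_\fn\rho(f_0)$ over
the diagonal, we see that its trace is
\[
\frac1{\vol(J)}\int_{[G]}\Psi_1(x)\sum_{g\in J_\fn/J}\overline{\Psi_2(xg)}
\sum_{\delta\in G_F}f_0(x^{-1}\delta x)\,1_{J_\fn}(x^{-1}\delta xg)\,dx .
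\]
Here $f_0$ is evaluated at $\fq$, and $1_{J_\fn}$ away from $\fq$. The summand
does not change when $g$ is multiplied on the right by an element of
$\prod_{\fp\in S}\supp\phi_\fp$. We may thus replace
$\eta(s)\sum_\fn\Nm\fn^{-s}\sum_{g\in J_\fn/J}$ by
$\int_{B_\A^\times}\phi(g)|\nr g|^s\,d^\times g$, where $\fn$ is now the ideal
generated by $\nr g$. We claim that
\begin{equation}\label{eq:lift}
\phi(g)\sum_{\delta\in G_F}f_0(x^{-1}\delta x)1_{J_\fn}(x^{-1}\delta xg)
=q^{2N-e}\sum_{\tau\in\cT}\ \sum_{\substack{\delta\in B\\ \nr\delta=\tau}}
\Phi(g,\,r_\tau^{-1}x^{-1}\delta xg).
\end{equation}

Indeed, suppose $\phi(g)\neq0$. If $\delta\in G_F$ contributes on the left,
then its norm is totally positive, is a square in $k$, and has even
valuations. So $\delta$ has exactly two lifts $\pm\delta\in B^\times$ whose
norm is an element $\tau$ of $\cT$. Given any such pair $\pm\delta$, put
$z:=r_\tau^{-1}x^{-1}\delta x$. Its norm is $1$ at $\fq$ and at infinity, and
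is a unit elsewhere. Hence
$1_{J_\fn}(zg)=\prod_{\fp\neq\fq}\phi'_\fp(\pm zg)$. By \eqref{eq:f0-SL2} and
\eqref{eq:sigma-inv},
$f_0(z)=q^{2N-e}\sum_\pm\sigma(\varpi^{-N}(\pm zg-g))$. This proves
\eqref{eq:lift}.

Finally, write $xg=\gamma_1y$ with $\gamma_1\in B^\times$ and
$y\in B^\times\backslash B_\A^\times$, and put $\gamma_2:=\delta\gamma_1$. We
obtain
\[
\eta(s)D(s)=\frac{q^{2N-e}}{\vol(J)}\sum_{\tau\in\cT}Z(\cK_\tau,s)
\qquad(\Re s>4).
\]
Since $\eta$ is entire and $\eta(2)=1$, Proposition \ref{prop:residue}
follows. \qed

\section{Evaluation of the main term}\label{sec:main}

\subsection{Statement of result}
In $\cK_1$, substitute $u=\gamma_2-\gamma_1$ and $v=(\gamma_1+\gamma_2)/2$.
Then $Q(u,v)=\nr\gamma_2-\nr\gamma_1$, so \eqref{eq:W} gives
\begin{equation}\label{eq:K1}
\cK_1(x,y)=\sum_{Q(u,v)=0}W(\varpi^{-N}x^{-1}uy,\;x^{-1}vy).
\end{equation}
Write $\cK_1=\cK_{\mathrm{diag}}+\cK_{\mathrm{main}}+\cK_{\mathrm{err}}$.
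Here $\cK_{\mathrm{diag}}$ consists of the terms with $u=0$, and
$\cK_{\mathrm{main}}$ is obtained from those with $u\neq0$ by replacing the
sum over $v\in u^\perp$ with the integral over $u^\perp_\A$.

\begin{proposition}\label{prop:main}
The function $Z(\cK_{\mathrm{diag}},s)$ is entire. The function
$Z(\cK_{\mathrm{main}},s)$ continues holomorphically to $\Re s>2$, and
\[
\frac{q^{2N-e}}{\vol(J)}\lim_{s\to2^+}(s-2)Z(\cK_{\mathrm{main}},s)
=2c_0c_1\,q^NL^{(S)}(\pi_2,\half)\int_H\Lambda(wh)\,dh .
\]
\end{proposition}

\subsection{Unfolding}
Both kernels have the form $\sum_{\gamma\in B^\times}E(x^{-1}\gamma y)$. For
such a kernel, since $\vol([G])=2$,
\begin{equation}\label{eq:unfold}
Z(\cK,s)=2\int_{B_\A^\times}\Lambda(g)E(g)|\nr g|^s\,d^\times g .
\end{equation}
For $\cK_{\mathrm{diag}}$ we have $E(g)=\Phi(g,g)=\nu(0)\phi(g)$. Then
\eqref{eq:unfold} equals $2\nu(0)\Lambda(1)\eta(s)L^{(S)}(\pi_2,s-\half)$,
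which is entire.

For $\cK_{\mathrm{main}}$, write $v=\beta u$ with $\beta\in B^0_\A$, and
conjugate $\beta$ by $x$. This gives
\[
E(g)=\int_{B^0_\A}W(\varpi^{-N}g,\beta g)\,d\beta=\prod_\fp E_\fp(g_\fp).
\]
For $\fp\notin S$ the factor $E_\fp$ is bi-invariant under $R_\fp^\times$, so
integration over $g_\fp$ multiplies $\Psi_2$ by a scalar. For
$\fp\in S-\{\fq\}$ the function $\Lambda$ does not depend on $g_\fp$, because
$\Psi_2$ is even. Thus
\[
Z(\cK_{\mathrm{main}},s)=2\prod_\fp I_\fp(s),
\]
where $\Lambda$ is kept in the factor at $\fq$. We now compute the factors.
The same computation with $\Lambda$ replaced by $1$ shows that
\eqref{eq:unfold} converges absolutely for $\Re s>4$.

\subsection{The unramified places}
Let $\fp\notin S$, and identify $R_\fp$ with the integral $2\times2$
matrices. Then $E_\fp(g)$ is the measure of the set of $\beta$ for which both
$(\beta\pm\half)g$ lie in $R_\fp$. It vanishes unless $g\in R_\fp$. In that
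case it is the measure of the fiber $\tr=1$ in the lattice
$R_\fp g^{-1}\supseteq R_\fp$. This fiber is nonempty, so
\[
E_\fp(g)=\frac{\vol(R_\fp g^{-1})}{\vol(\tr(R_\fp g^{-1}))}
=\frac{|\nr g|^{-2}}{\|g^{-1}\|}=|\nr g|^{-1}\|g\|^{-1}.
\]
Without the factor $\|g\|^{-1}$, the local integral would be
$\sum_j\lambda_{\pi_2}(\fp^j)\Nm\fp^{j/2-j(s-1)}=L_\fp(\pi_2,s-\frac32)$.
Write $g=\varpi_\fp^jg'$ with $j\geq0$ and $\|g'\|=1$. The sum over $j$
contributes $\zeta_\fp(2s-2)$ without that factor, and $\zeta_\fp(2s-3)$ with
it. Hence
\begin{equation}\label{eq:unram}
\prod_{\fp\notin S}I_\fp(s)
=\frac{\zeta_F^{(S)}(2s-3)}{\zeta_F^{(S)}(2s-2)}\,L^{(S)}(\pi_2,s-\tfrac32).
\end{equation}
This is holomorphic for $\Re s>2$, and its residue at $s=2$ is
$\half c_1L^{(S)}(\pi_2,\half)$.

\subsection{The compact places}
Let $\fp\in S-\{\fq\}$. The elements $(\beta\pm\half)g$ have the same norm,
so $W_\fp(g,\beta g)=\phi_\fp((\beta-\half)g)$. Thus
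\[
I_\fp(s)=\eta_\fp(s)\int_{B^0_\fp}|\nr(\beta-\half)|^{-s}\,d\beta .
\]
As $B_\fp$ is a division algebra, $|\nr(\beta-\half)|$ is bounded away from
zero. By \eqref{eq:volG}, the integral converges absolutely for
$\Re s\geq2$, and $I_\fp(2)=\vol(G_\fp)$.

\subsection{The place \texorpdfstring{$\fq$}{q}}
Here
\[
I_\fq(s)=\int_{B^0_\fq}\int_{B_\fq^\times}
\Lambda(g)\sigma(\varpi^{-N}g)\phi_\fq(\beta g)|\det g|^s\,d^\times g\,d\beta .
\]
Substitute $g=\beta^{-1}v$. For $v\in\supp\phi_\fq$, the factors other than
$\phi_\fq$ do not depend on $v$, by \eqref{eq:sigma-inv} and the
$U$-invariance of $\Lambda$. Next put $X:=\beta^{-1}=-\beta/\det\beta$, so
that $d\beta=|\det X|^{-3}\,dX$. We obtain
\[
I_\fq(s)=\int_{B^0_\fq}\Lambda(X)\sigma(\varpi^{-N}X)|\det X|^{s-3}\,dX .
\]
The measure $d\ell(X):=\Lambda(X)|\det X|^{-1}\,dX$ is homogeneous of degree
one under dilation. It has finite total variation on $\{\|X\|=1\}$, by Lemma
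\ref{lem:standard}(d) and because $\det$ is a submersion on $B^0_\fq-\{0\}$.
So $I_\fq(s)$ converges absolutely for $\Re s\geq2$, and
$I_\fq(2)=q^{-N}\int\sigma\,d\ell$.

Write $X=\sm{\alpha}{b}{c}{-\alpha}$. Since $M>e$, we have
$\sigma(X)=\nu(2\alpha)1_{|b|,|c|\leq q^M}$. By homogeneity,
\begin{align*}
\int\sigma\,d\ell
&=\ell\{2\alpha\in\fo,\ |b|,|c|\leq q^M\}
-q^{-1}\ell\{2\alpha\in\fq^{-1},\ |b|,|c|\leq q^M\}\\
&=\ell\{2\alpha\in\fo,\ \max(|b|,|c|)=q^M\}.
\end{align*}
Where $|b|\leq|c|=q^M$, conjugation by $\sm{1}{-\alpha/c}{0}{1}\in U$ carries
$X$ to $\sm{0}{b+\alpha^2/c}{c}{0}$, and the shift $b\mapsto b+\alpha^2/c$
preserves the range of $b$. Where $|c|<|b|=q^M$, conjugation by
$\sm{1}{0}{\alpha/b}{1}\in U$ carries $X$ to $\sm{0}{b}{c+\alpha^2/b}{0}$, and
the shift again preserves the range. We may therefore set $\alpha=0$ in the
integrand, and the $\alpha$-integral contributes $q^e$. In $G_\fq$ one has
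$\sm0bc0=w\diag(c/b,1)$. For fixed $c/b$, the entry $b$ ranges over a single
coset of $\fo^\times$. Hence
\begin{equation}\label{eq:Iq}
I_\fq(2)=q^{e-N}\int_{\max(|b|,|c|)=q^M}\Lambda\sm0bc0\frac{db\,dc}{|bc|}
=q^{e-N}(1-q^{-1})\int_H\Lambda(wh)\,dh .
\end{equation}

By dominated convergence, each $I_\fp$ with $\fp\in S$ is holomorphic for
$\Re s>2$ and tends to $I_\fp(2)$ as $s\to2^+$. Multiplying the residue of
\eqref{eq:unram} by $2\prod_{\fp\in S}I_\fp(2)$, and using \eqref{eq:Iq} and
\eqref{eq:volJ}, we obtain Proposition \ref{prop:main}. \qed

\section{Estimates for the error terms}\label{sec:error}

\subsection{Statement of result}
\begin{proposition}\label{prop:error}
The functions $Z(\cK_{\mathrm{err}},s)$ and $Z(\cK_\tau,s)$, for
$\tau\in\cT-\{1\}$, continue holomorphically to $\Re s>2$. For every $A$,
\[
\limsup_{s\to2^+}\,(s-2)|Z(\cK_{\mathrm{err}},s)|\ll_Aq^{-AN},
\qquad
\limsup_{s\to2^+}\,(s-2)|Z(\cK_\tau,s)|\ll q^{-2N}.
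\]
\end{proposition}

We use the coordinates \eqref{eq:coords}. Each kernel below vanishes for
large $t$, since $W$ has compact support. If such a kernel is bounded by
$\varepsilon|t|^{-4}$, then its integral is dominated by
$\varepsilon\int_0^{t_0}|t|^{2\Re s-4}\,dt/t$ for some $t_0$. It is then
holomorphic for $\Re s>2$, and its $\limsup$ is $O(\varepsilon)$. This remains
true when $\Psi_1$ is replaced by any fixed bounded function.

\subsection{The nonzero frequencies}
The functions $(u,v)\mapsto W(x^{-1}uy_0,x^{-1}vy_0)$ with $x,y_0\in\Omega$
form a bounded set. In view of \eqref{eq:K1}, we apply Lemma
\ref{lem:poisson}(i) to them with $t'=\varpi^{-N}t$. Since $|t/t'|=q^{-N}$,
we get $\cK_{\mathrm{err}}\ll_Aq^{-AN}|t|^{-4}$, as required.

\subsection{The other norm classes}
This subsection and Lemma \ref{lem:poisson}(ii) are needed only if the
narrow class number is even. Let $\tau\neq1$.

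The functions $h\Psi-\Psi$, with $h\in\SL_2(k)$ and $\Psi\in\pi_1^J$, span a
$G_\fq$-stable subspace of $\pi_1^J$. By Lemma \ref{lem:standard}(a) it is
nonzero, hence is all of $\pi_1^J$. So $\Psi_1$ is a fixed finite sum of such
functions. After a change of variables in $x$, it suffices to show for fixed
$h\in\SL_2(k)$ that
\begin{equation}\label{eq:tau-goal}
\cK_\tau(xh^{-1},y)-\cK_\tau(x,y)\ll q^{-2N}|t|^{-4}.
\end{equation}

Let $L:=F(\sqrt\tau)$, a quadratic extension of $F$. Identify
$(\gamma_1,\gamma_2)$ with $z=\gamma_2+\sqrt\tau\,\gamma_1\in B\otimes_FL$,
and put $Q_\tau(z):=\nr\gamma_2-\tau\nr\gamma_1$. Expanding, one finds that
$Q_\tau(\lambda z)=\Nm_{L/F}(\lambda)Q_\tau(z)$ for $\lambda\in L$, so
$L^\times$ permutes the zeros of $Q_\tau$. We may assume that $\tau=\nr\delta$
for some $\delta\in B$, as otherwise $\cK_\tau=0$. Then
$Q_\tau(z)=Q(\gamma_2-\delta\gamma_1,(\gamma_2+\delta\gamma_1)/2)$, so Lemma
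\ref{lem:poisson}(ii) holds also for $Q_\tau$.

Write $r:=r_\tau$. The place $\fq$ splits in $L$, and the two components of
$z$ above $\fq$ are $\gamma_2-r_\fq\gamma_1$ and $\gamma_2+r_\fq\gamma_1$. Let
$\Pi$ be the idele of $L$ that is $\varpi$ at the first of these places and
$1$ elsewhere. By \eqref{eq:W}, for adelic $\gamma_1,\gamma_2$,
\[
\Phi(\gamma_1,r^{-1}\gamma_2)=W_\tau(\Pi^{-N}z),\qquad
W_\tau(z):=W\big(r^{-1}\gamma_2-\gamma_1,\ \half(r^{-1}\gamma_2+\gamma_1)\big),
\]
and $W_\tau$ is independent of $N$. The norm one idele class group of $L$ is
compact. We may thus write $\Pi^{-N}=\lambda_Nt_Na_N$, where
$\lambda_N\in L^\times$, the idele $a_N$ lies in a fixed compact set, and the
real number $t_N>0$ has norm $|t_N|=q^{N/2}$ as an idele of $F$. Absorbing
$\lambda_N$ into the sum gives
\[
\cK_\tau(x,ty_0)=\sum_{Q_\tau(z)=0}W_\tau\big(a_N\,x^{-1}(t_Nt\,z)\,y_0\big).
\]
The functions $z\mapsto W_\tau(a_Nx^{-1}zy_0)$ form a bounded set. Replacing
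$x$ by $xh^{-1}$ composes them with left multiplication by
$xhx^{-1}\in\SL_2(k)$. This is an isometry of $Q_\tau$ at $\fq$, and it ranges
over a compact set. By Lemma \ref{lem:poisson}(ii), the left side of
\eqref{eq:tau-goal} is $O(|t_Nt|^{-4})=O(q^{-2N}|t|^{-4})$. This proves
Proposition \ref{prop:error}. \qed

\section{Deduction of the main theorem}\label{sec:deduction}

Each $wh$ with $h\in H$ is an involution in $G_\fq$, so
$\Lambda(wh)=\langle wh\Psi_1,\Psi_2\rangle$. Propositions
\ref{prop:residue}, \ref{prop:main} and \ref{prop:error} give
\begin{equation}\label{eq:final}
q^{-N}V_N(\Psi_1,\Psi_2)
=2c_0\,L^{(S)}(\pi_2,\half)\int_H\langle wh\Psi_1,\Psi_2\rangle\,dh+O(q^{-N}).
\end{equation}
The error is $O_A(q^{-AN})$ for every $A$ if $\cT=\{1\}$, and in particular
if the narrow class number is odd.

Now apply \eqref{eq:final} to the pair $(w\Psi_1,\Psi_2)$. By Lemma
\ref{lem:symmetry}, the left side is unchanged. Since $whw=h^{-1}$, the
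integral becomes $\int_H\langle h\Psi_1,\Psi_2\rangle\,dh$. The average of the
two formulas is Theorem \ref{thm:main}. \qed

\end{document}
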